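\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\G}{\mathcal G}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dd}{\,\mathrm d}

\title{A counting proof of the optimal rates in\\
functional regression and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Meister's logarithmic minimax rates for regression
and classification in a metric space whose entropy grows like a power.
Both upper bounds come from one covering inequality. All lower bounds come
from the fact that $n$ observations miss a set of mass at most $1/(2n)$ with
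probability at least $1/2$. No information distance is computed. The kernel
procedures are the original ones, with a wider range of tuning parameters.
The regression lower bounds hold for every error distribution, including
the case of no noise.
\end{abstract}

\section{Introduction}

When curves or images serve as covariates, a distance may be the only
structure that the statistician wishes to assume. Meister \cite{M}
determined what can be learned in this situation. Suppose that the
covariates lie in a set whose metric entropy at scale $s$ is of order
$s^{-\gamma}$, and that the target is H\"older continuous with exponent
$\beta\le1$. Then the minimax rate is $(\log n)^{-2\beta/\gamma}$ for the
squared regression risk and $(\log n)^{-\beta/\gamma}$ for the excess risk
of classification. Kernel procedures attain both rates without knowledge
of $\beta$.

This result consists of Theorems 3.1, 3.2, 4.1 and 4.2 of \cite{M}. We prove
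all four, under the same numbers and with explicit constants. The main
simplification concerns the lower bounds. In \cite{M} they are obtained by
estimating how much information the sample carries about a local
perturbation. This involves Hellinger distances between mixtures, the Fisher
information of the noise, Kullback--Leibler divergences, and the inequalities
of Assouad, Le~Cam and Bretagnolle--Huber. However, at a scale of order
$(\log n)^{-1/\gamma}$ there is room for more perturbations than there are
observations. A given perturbation is then usually not sampled at all, and a
union bound replaces all of these calculations. For the upper bound in
regression, a single count of neighbours controls the variance and the
truncation together. The devices we use are classical and are credited
below. Our contribution is to show that they give the whole result in a few
lines per theorem. The proofs do not rely on any cited result.

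Section~\ref{s:ent} contains the two lemmas that we need. Regression is
treated in Section~\ref{s:reg} and classification in Section~\ref{s:cl},
each with a discussion of earlier work. All theorems and lemmas are proved
in Section~\ref{s:pf}.

\section{Entropy condition}\label{s:ent}

Let $(\X,\rho)$ be a Polish metric space, let $B(x,r)$ be its open ball with
centre $x$ and radius $r$, and let $\Y\subseteq\X$ be a Borel set. Write
$N(s)$ for the least number of open balls of radius $s$ which cover $\Y$.
As in \cite{M}, our standing assumption is
\begin{equation}\label{e:ent}
c_{x,0}\,s^{-\gamma}\le\log N(s)\le c_{x,1}\,s^{-\gamma},\qquad 0<s<s_0,
\end{equation}
with positive constants $c_{x,0},c_{x,1},s_0,\gamma$. It holds, for example,
for H\"older balls of functions on a cube under the supremum metric; see
\cite[Section~2]{M}. We put
\[
r_n:=\frac12\Big\{\frac{c_{x,0}}{\log(6n)}\Big\}^{1/\gamma}
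\asymp(\log n)^{-1/\gamma}.
\]
Part (a) of the following lemma serves the upper bounds and part (b) the
lower bounds.

\begin{lemma}\label{l:geo}
\textup{(a)} Let $\mu$ be a finite Borel measure concentrated on $\Y$ and
let $h>0$. Then $\mu(B(x,h))>0$ for $\mu$-almost all $x$, and
\[
\int\frac{\mathrm d\mu(x)}{\mu(B(x,h))}\le N(h/2).
\]
\textup{(b)} If $2r_n<s_0$, there is a set $S_n\subseteq\Y$ of $6n$ points
whose mutual distances are at least $2r_n$.
\end{lemma}

Part (a) is the covering argument from the proof of Theorem~5.2 in Gy\"orfi
et al.\ \cite{GKKW}. Related uses of covers in metric spaces appear in
Kpotufe \cite{K} and in Berend and Kontorovich \cite{BK}.

The second lemma says that a bit cannot be recovered if it only affects a
set that the sample is likely to miss.

\begin{lemma}\label{l:bit}
Let $P_\theta$, $\theta\in\{0,1\}^m$, be probability measures on a common
measurable space. Fix an index $j$ and a measurable set $A$. Suppose that,
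for every $\theta$, we have $P_\theta(A)\le1/(2n)$, and that flipping
$\theta_j$ does not change the restriction of $P_\theta$ to $A^c$. Then every
statistic $T$ of $n$ independent observations satisfies
\[
2^{-m}\sum_\theta P_\theta^{\,n}[T\ne\theta_j]\ge\frac14 .
\]
\end{lemma}

This is the ``no free lunch'' argument of pattern recognition; see Devroye
\cite{D} and Devroye, Gy\"orfi and Lugosi \cite[Chapter~7]{DGL}. It shares the
averaging over a cube with Assouad's method, but there is no distance between
distributions left to estimate.

\section{Nonparametric regression}\label{s:reg}

The data are $(X_j,Y_j)$, $j=1,\dots,n$, where
\begin{equation}\label{e:model}
Y_j=g(X_j)+\varepsilon_j .
\end{equation}
The pairs $(X_j,\varepsilon_j)$ are i.i.d., their law does not depend on $g$,
and the law $P_X$ of $X_1$, called the design measure, satisfies $P_X(\Y)=1$.
For fixed $C>0$ and $\beta\in(0,1]$, the target belongs to the class $\G$ of
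Borel functions $g:\X\to\mathbb R$ with
\[
|g(y)|\le C,\qquad |g(y)-g(z)|\le C\rho(y,z)^\beta\qquad\text{for all }y,z\in\Y .
\]
For the upper bound we assume that, almost surely,
\begin{equation}\label{e:noise}
E(\varepsilon_1\mid X_1)=0,\qquad
\operatorname{var}(\varepsilon_1\mid X_1)\le c_v .
\end{equation}

Let $k(x)$ be the number of $j\in\{1,\dots,n\}$ with $X_j\in B(x,h)$. The
truncated Nadaraya--Watson estimator of \cite{M}, whose kernel is
$1_{[0,1)}$, can be written as
\begin{equation}\label{e:est}
\hat g(x):=
\begin{cases}
k(x)^{-1}\sum_{j:\,X_j\in B(x,h)}Y_j,&\text{if }k(x)>n\delta_n,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
We allow the parameters
\begin{equation}\label{e:tune}
h=(d\log n)^{-1/\gamma},\qquad 0\le\delta_n\le n^{-\eta},\qquad
0<2^\gamma c_{x,1}d<\eta\le1 .
\end{equation}
They include those of \cite{M}, where $\delta_n=n^{-\eta}$ and
$0<4^\gamma c_{x,1}d<\eta<1/2$.

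\begin{thm}\label{t:ru}
Assume \eqref{e:noise}. For every design measure and all $n\ge1$, $h>0$ and
$\delta_n\ge0$, the estimator \eqref{e:est} satisfies
\[
\sup_{g\in\G}\int E|\hat g(x)-g(x)|^2\dd P_X(x)
\le C^2h^{2\beta}+N(h/2)\Big\{C^2\delta_n+\frac{2c_v+C^2}{n}\Big\}.
\]
Under \eqref{e:tune}, the right-hand side is
$O\big((\log n)^{-2\beta/\gamma}\big)$.
\end{thm}

The bound does not involve $P_X$, so the design may vary with $n$. The proof
in \cite{M} compares $k(x)/n$ with the small ball probability by Chebyshev's
inequality and then bounds the mass of the points where that probability is
small. The Euclidean proof in \cite[Theorem~5.2]{GKKW}, which has no
truncation, uses an inverse moment of the binomial law and a separate estimate
for empty balls. We avoid these steps by applying Lemma~\ref{l:geo}(a) to the
sample itself, with the test point added. Such leave-one-out symmetry is
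familiar from Haussler, Littlestone and Warmuth \cite{HLW}.

\begin{thm}\label{t:rl}
In model \eqref{e:model}, fix any conditional law of $\varepsilon_1$ given
$X_1$. Let $n$ be so large that $r_n<\min\{1,s_0/2\}$.
\begin{itemize}
\item[\textup{(a)}] If $P_X$ is uniform on $S_n$, then every estimator
$\hat g_n$ satisfies
\[
\sup_{g\in\G}\int E|\hat g_n(x)-g(x)|^2\dd P_X(x)\ge\frac{C^2r_n^{2\beta}}{16}.
\]
\item[\textup{(b)}] For every design measure, every estimator $\hat g_n$
satisfies
\[
\sup_{g\in\G}\,\sup_{x\in\Y}
P\Big[|\hat g_n(x)-g(x)|^2\ge\frac{C^2r_n^{2\beta}}4\Big]\ge\frac14 .
\]
\end{itemize}
\end{thm}

Since $r_n\asymp(\log n)^{-1/\gamma}$, this contains both parts of
\cite[Theorem~3.2]{M}. In the threshold $c(\log n)^{-2\beta/\gamma}$ used there
one may take any positive $c<4^{-1-\beta}C^2c_{x,0}^{2\beta/\gamma}$. Three
assumptions of that theorem are not needed: compactness of $\Y$, independence
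of errors and design, and a smooth error density with finite Fisher
information.

The closest argument that we know is in Hanneke, Kontorovich and Kornowski
\cite[Theorem~5]{HKK}. They put random labels on a packing to bound from below
the integrated absolute error for noiseless targets that are H\"older
continuous on average. Our proof of (a) follows the same principle, and one
inequality gives (b) along with it. For Lipschitz maps on Hilbert spaces with
a fixed input law, where the rates depend on the covariance spectrum, see
Adcock, Maier and Parhi \cite{AMP} and Liu \cite{L}. The lower bounds in
\cite{L} also hold without noise.

\section{Classification}\label{s:cl}

Now $P_X$ and $P_Y$ are the laws of groups $0$ and $1$, both concentrated on
$\Y$. The training pairs $(Z_j,W_j)$, $j=1,\dots,n$, are i.i.d. The label $W_j$
equals $1$ with a fixed probability $w\in(0,1)$ and equals $0$ otherwise. Given
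$W_j$, the point $Z_j$ has the law of group $W_j$. Put
\[
Q:=P_X+P_Y,\qquad p_X:=\frac{\mathrm dP_X}{\mathrm dQ},\qquad
D:=\frac{\mathrm d(P_X-P_Y)}{\mathrm dQ}=2p_X-1 .
\]
The class $\mathcal P_{C,\beta,\kappa}$ consists of the pairs $(P_X,P_Y)$ such
that $\TV(P_X,P_Y):=\sup_A|P_X(A)-P_Y(A)|\ge\kappa$ and
$|p_X(y)-p_X(z)|\le C\rho(y,z)^\beta$ for all $y,z$ in some Borel set
$\Y_0\subseteq\Y$ of full $Q$-measure.

A classifier assigns a label $\varphi(z)\in\{0,1\}$ to each $z\in\X$,
measurably in $z$ and the training data. With $E$ denoting expectation over
the training data, its maximal excess risk is
\[
\mathcal E_n(\varphi):=\sup_{(P_X,P_Y)\in\mathcal P_{C,\beta,\kappa}}E\,L(\varphi),
\qquad
L(\varphi):=P_X[\varphi=1]+P_Y[\varphi=0]-1+\TV(P_X,P_Y).
\]
The first three terms of $L(\varphi)$ add up to $\int\varphi D\dd Q$, and the
last equals $\int_{\{D<0\}}|D|\dd Q$. This gives the usual identity
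\begin{equation}\label{e:exc}
L(\varphi)=\int|D|\,1\{\varphi\ne\varphi_B\}\dd Q,\qquad\varphi_B:=1\{D<0\}.
\end{equation}

Let $n_0$ and $n_1$ be the sizes of the two groups in the training sample. Let
$\hat p_X(z)$ and $\hat p_Y(z)$ be the fractions of these groups that fall into
$B(z,h)$, with the value $0$ for an empty group. The kernel classifier of
\cite{M} is
\begin{equation}\label{e:cl}
\varphi(z):=1\{\hat p_X(z)<\hat p_Y(z)\}.
\end{equation}

\begin{thm}\label{t:cu}
Put $v:=w(1-w)$. For all $\kappa\ge0$, $n\ge1$ and $h>0$, the classifier
\eqref{e:cl} satisfies
\[
\mathcal E_n(\varphi)\le4Ch^\beta+2\Big\{\frac{N(h/2)}{nv}\Big\}^{1/2}+\frac8{nv}.
\]
With $h$ as in \eqref{e:tune}, the right-hand side is
$O\big((\log n)^{-\beta/\gamma}\big)$.
\end{thm}

In \cite{M}, this rate is justified by a reference to the general comparison
of classification and regression risks. We write out a direct plug-in
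argument, which accounts for the random group sizes.

For the lower bound, fix three distinct points $y_1,y_2,y_3$ of the set $\Y$,
which is infinite by \eqref{e:ent}. Let $M$ be half the least distance between
two of them.

\begin{thm}\label{t:cl}
Let $0<\kappa\le\min\{1,CM^\beta\}/2$, and let $n$ be so large that $2r_n<s_0$
and $Cr_n^\beta\le2\kappa$. Then every classifier $\varphi_n$ satisfies
\[
\mathcal E_n(\varphi_n)\ge Cr_n^\beta/4 .
\]
In particular,
$\liminf_{n\to\infty}(\log n)^{\beta/\gamma}\mathcal E_n(\varphi_n)>0$ for every
sequence of classifiers.
\end{thm}

The proof in \cite{M} covers $\kappa<\min\{1,CM^\beta\}/8$. We keep its
configuration, in which two distant atoms provide the separation $\kappa$ and
the remaining atoms are perturbed in pairs. Lemma~\ref{l:bit} replaces the
information-theoretic part of that proof. Separation conditions in a Gaussian
functional model are studied by Gadat, Gerchinovitz and Marteau \cite{GGM}.

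\section{Proofs}\label{s:pf}

\begin{proof}[Proof of Lemma~\ref{l:geo}]
(a) A minimal cover splits $\Y$ into $N(h/2)$ disjoint Borel cells, each
contained in an open ball of radius $h/2$. If $x$ lies in the cell $V$, then
$V\subseteq B(x,h)$, so $\mu(B(x,h))\ge\mu(V)$. Cells of measure zero can be
discarded, and each other cell contributes at most $1$ to the integral.

(b) By \eqref{e:ent} we have $N(2r_n)\ge6n$. As long as fewer than $6n$ points
have been chosen, the open balls of radius $2r_n$ around them do not cover
$\Y$, and we choose an uncovered point of $\Y$ next.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:bit}]
Let $\theta'$ be $\theta$ with its $j$th bit flipped. The measures
$P_\theta^{\,n}$ and $P_{\theta'}^{\,n}$ have the same restriction to $(A^c)^n$,
and this set has mass at least $1-nP_\theta(A)\ge1/2$. At each of its points,
$T$ differs from $\theta_j$ or from $\theta'_j$. Hence
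$P_\theta^{\,n}[T\ne\theta_j]+P_{\theta'}^{\,n}[T\ne\theta'_j]\ge1/2$. Now average
over $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ru}]
Let $X_0$ have law $P_X$ and be independent of the data. Put $k:=k(X_0)$ and
condition on $X_0,\dots,X_n$. If $k>n\delta_n$, then $\hat g(X_0)$ is an average
of $k\ge1$ independent responses. Its bias is at most $Ch^\beta$ in absolute
value, and its variance is at most $c_v/k\le2c_v/(k+1)$. If $k\le n\delta_n$,
the squared error is $g(X_0)^2\le C^2(1+n\delta_n)/(k+1)$. In both cases,
\begin{equation}\label{e:cond}
E\big\{|\hat g(X_0)-g(X_0)|^2\bigm|X_0,\dots,X_n\big\}
\le C^2h^{2\beta}+\frac{2c_v+C^2(1+n\delta_n)}{k+1}.
\end{equation}
Let $\mu$ be the sum of the unit masses at $X_0,\dots,X_n$.
Lemma~\ref{l:geo}(a) gives
\[
\sum_{i=0}^n\frac1{\mu(B(X_i,h))}\le N(h/2).
\]
By symmetry the $n+1$ summands have the same distribution, and the first is
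$1/(k+1)$. Thus $E\{1/(k+1)\}\le N(h/2)/(n+1)$, and taking expectations in
\eqref{e:cond} proves the bound. Under \eqref{e:tune}, condition \eqref{e:ent}
yields
\begin{equation}\label{e:N}
N(h/2)\le n^{2^\gamma c_{x,1}d}
\end{equation}
for large $n$. The second term of the bound is therefore
$O(n^{2^\gamma c_{x,1}d-\eta})$, and this exponent is negative.
\end{proof}

\begin{rem}
The pointwise statement of \cite[Remark~3.1]{M} follows as well. There it is
assumed that $p:=P_X(B(x,h))\ge c_{x,3}h\exp(-c_{x,4}h^{-\gamma})$ for all
$x\in\Y$ and $h\in(0,1)$, and the restriction on $d$ is replaced by
$c_{x,4}d<\eta$. Inequality \eqref{e:cond} also holds for a fixed point
$X_0=x\in\Y$, and then
$E\{1/(k+1)\}=\int_0^1(1-p+pu)^n\dd u\le1/(np)$. So the pointwise risk is at
most $C^2h^{2\beta}+O(h^{-1}n^{c_{x,4}d-\eta})$, uniformly in $x$, $g$ and
such $P_X$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{t:rl}]
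Write $r=r_n$, $m=6n$ and $S_n=\{z_1,\dots,z_m\}$. The balls $B_j:=B(z_j,r)$ are
disjoint. For $\theta\in\{0,1\}^m$ define
\[
g_\theta(x):=C\Big\{\max_j\,\theta_j\big(r-\rho(x,z_j)\big)_+\Big\}^\beta .
\]
The function in braces is $1$-Lipschitz with values in $[0,1]$. As
$|s^\beta-t^\beta|\le|s-t|^\beta$ for $s,t\ge0$, we get $g_\theta\in\G$.
Moreover $g_\theta(z_j)=Cr^\beta\theta_j$, and flipping $\theta_j$ changes
$g_\theta$ only on $B_j$.

Suppose that $P_X(B_j)\le1/(2n)$. Apply Lemma~\ref{l:bit} to the law $P_\theta$
of $(X_1,g_\theta(X_1)+\varepsilon_1)$, with $A=B_j\times\mathbb R$ and
$T=1\{\hat g_n(z_j)\ge Cr^\beta/2\}$. If $T\ne\theta_j$, the estimation error at
$z_j$ is at least $Cr^\beta/2$. Hence
\begin{equation}\label{e:low}
2^{-m}\sum_\theta
P_\theta^{\,n}\big[|\hat g_n(z_j)-g_\theta(z_j)|^2\ge C^2r^{2\beta}/4\big]\ge\frac14 .
\end{equation}
For the uniform design on $S_n$, every $B_j$ has mass $1/(6n)$. Multiplying
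\eqref{e:low} by $C^2r^{2\beta}/4$ and averaging over $j$ gives (a). For an
arbitrary design, at least one of the $6n$ disjoint balls has mass at most
$1/(6n)$, and \eqref{e:low} for that ball gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cu}]
By Chebyshev's inequality, the event $|n_1-nw|>nv/2$ has probability at most
$4/(nv)$. Since $L(\varphi)\le2$, it contributes at most $8/(nv)$ to the risk.
Condition on any labels outside this event, so that $n_0,n_1\ge nv/2$.

For $Q$-almost all $z$ we have $z\in\Y_0$ and $q(z):=Q(B(z,h))>0$. For these $z$
put $\hat D(z):=\{\hat p_X(z)-\hat p_Y(z)\}/q(z)$. The conditional mean of
$\hat D(z)$ is the $Q$-average of $D$ over $B(z,h)$, which is within $2Ch^\beta$
of $D(z)$. Its conditional variance is at most
\[
\frac1{q(z)^2}\Big\{\frac{P_X(B(z,h))}{n_0}+\frac{P_Y(B(z,h))}{n_1}\Big\}
\le\frac2{nv\,q(z)} .
\]
As $\varphi=1\{\hat D<0\}$, the integrand in \eqref{e:exc} is at most
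$|\hat D-D|$. So the conditional mean of $L(\varphi)$ is at most
\[
\int\Big[2Ch^\beta+\Big\{\frac2{nv\,q(z)}\Big\}^{1/2}\Big]\dd Q(z)
\le4Ch^\beta+2\Big\{\frac{N(h/2)}{nv}\Big\}^{1/2},
\]
by $Q(\X)=2$, the Cauchy--Schwarz inequality and Lemma~\ref{l:geo}(a). The rate
follows from \eqref{e:N} and $2^\gamma c_{x,1}d<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cl}]
The three balls $B(y_i,M)$ are disjoint, so two of them together contain at most
$4n$ of the $6n$ points of $S_n$. Call their centres $a$ and $b$. Choose $2n$
points of $S_n$ outside these two balls and name them $z_{j,l}$, where
$j=1,\dots,n$ and $l=0,1$. Let $R$ be the probability measure with mass $1/4$ at
each of $a,b$ and mass $1/(4n)$ at each $z_{j,l}$. Put $t:=Cr_n^\beta$, and for
$\theta\in\{0,1\}^n$ define
\[
f_\theta(a):=2\kappa,\qquad f_\theta(b):=-2\kappa,\qquad
f_\theta(z_{j,l}):=(-1)^{\theta_j+l}\,t .
\]
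Since $|f_\theta|\le2\kappa\le1$ and $\int f_\theta\dd R=0$, both
$P_X:=(1+f_\theta)R$ and $P_Y:=(1-f_\theta)R$ are probability measures. For this
pair,
\[
Q=2R,\qquad D=f_\theta,\qquad p_X=\frac{1+f_\theta}2,\qquad
\TV(P_X,P_Y)=\int|f_\theta|\dd R\ge\kappa .
\]
Take two distinct atoms of $R$. If one of them is $a$ or $b$, their distance is
at least $M$ and their values of $p_X$ differ by at most $2\kappa\le CM^\beta$.
Otherwise their distance is at least $2r_n$ and the values differ by at most
$t=Cr_n^\beta$. Hence $(P_X,P_Y)\in\mathcal P_{C,\beta,\kappa}$.

Both measures give mass $1/(2n)$ to $\{z_{j,0},z_{j,1}\}$, and flipping
$\theta_j$ changes neither of them elsewhere. Also
$\varphi_B(z_{j,l})=(\theta_j+l)\bmod2$. Apply Lemma~\ref{l:bit} to the law of
$(Z_1,W_1)$, with $A=\{z_{j,0},z_{j,1}\}\times\{0,1\}$ and
$T=(\varphi_n(z_{j,l})+l)\bmod2$. It shows that
$\varphi_n(z_{j,l})\ne\varphi_B(z_{j,l})$ with probability at least $1/4$, on
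average over $\theta$. The points $z_{j,l}$ have total $Q$-mass $1$, and $|D|=t$
at each of them. By \eqref{e:exc}, the average of $E\,L(\varphi_n)$ over
$\theta$ is at least $t/4$.
\end{proof}

\end{document}
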